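\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}

\title{A last-exit proof of boundary-induced slow mixing for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Markov chain on the non-negative quadrant, such as a stochastic reaction network, can be held far from equilibrium by cycles attached to a boundary face. Fan, Kim and Yuan turned this mechanism into a power-law lower bound on the mixing time. We give a short proof of their main theorem. No cycle can start at the last visit to the face above a given threshold, because the cycle would produce a later visit. A union bound based on this observation, averaged over the threshold, yields the theorem with its full exponent. The resulting estimate has explicit constants and controls the whole trajectory.
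\end{abstract}

\section{Introduction}

A stationary distribution describes a stochastic system only after the system has had time to approach it. For a continuous-time Markov chain $X$ with transition probabilities $P^t$ and stationary distribution $\pi$, this delay is measured by the \textit{mixing time}
\begin{equation}\label{E:mixing}
t^{\delta}_{\rm mix}(x):=\inf\{t\ge 0:\ \|P^t(x,\cdot)-\pi\|_{\rm TV}\le\delta\},\qquad \delta\in(0,1),
\end{equation}
where $\|\mu-\mu'\|_{\rm TV}=\sup_A|\mu(A)-\mu'(A)|$. On the infinite state space $\Z^d_{\ge0}$, one asks how this time grows with the initial state $x$.

Upper bounds for reaction networks have been obtained from Lyapunov functions \cite{AK} and from path methods \cite{ACFK}. Lower bounds often come from a set of large stationary mass that the chain is slow to reach; see \cite{LP} for finite chains and \cite{BM} for drift criteria on general state spaces. In a reaction network the obstacle can be the boundary of the quadrant, where the absence of a species switches reactions off. For instance, the network
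\begin{equation}\label{E:toy}
B\rightleftharpoons 2B,\qquad \emptyset\rightleftharpoons A+B,
\end{equation}
started at $(n,0)$, runs through the cycle $(n,0)\to(n+1,1)\to(n,0)$ many times before it does anything else. Kim and Kim \cite{KK} derived non-exponential ergodicity from such cycles, and Laurence and Robert \cite{LR} found scaling limits along the boundary for related networks.

Fan, Kim and Yuan \cite[Theorem 1]{FKY} proved a general quantitative result. Suppose that, from a boundary state at distance $n$ from the origin, the chain performs a cycle except with probability $O(n^{-\theta_1})$, and performs a cycle or another bounded excursion except with probability $O(n^{-\theta_2})$. If returns to the boundary occur at a bounded rate, then the chain is still far from the origin at times of order $n^\theta$, where
\begin{equation}\label{E:theta}
\theta:=\min\{1+\theta_1,\,\theta_2\}.
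\end{equation}
Their proof, the only earlier one we know, has four lemmas and two propositions. It fixes a budget of $\lfloor bn^\theta\rfloor$ returns and splits the probability in question into three terms. For the main term it introduces the $(d-1)$-dimensional chain of return positions, and estimates a hitting time of that chain by a binomial count and Stirling's formula.

Here we keep only the bound on the expected number of returns, and replace the rest by one observation. Fix a threshold between $3n/4$ and $n$, and consider the last visit to the face above this threshold before the chain descends to $n/2$. No cycle starts at that visit. So either a cycle fails near the threshold, or the chain makes an excursion of the rarer kind. A given return is near only a bounded number of thresholds, so averaging over the threshold gains a factor $1/n$ in the first case. This gives \eqref{E:theta}, with no auxiliary chain, combinatorial estimate or Lyapunov function.

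Both devices are classical. Last-exit decompositions are standard in the theory of Markov chains \cite{Chung,LL}, and adding up many cuts that a path must cross is familiar from the work of Nash-Williams \cite{NW}. The setting, the exponent and the applications are due to \cite{FKY}. Our contribution is the proof, which uses no result of that paper.

Section \ref{sec:general} states the assumptions, the theorem and its consequence for mixing times. Section \ref{sec:crn} describes the application to cyclic reaction networks. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Appendix \ref{app} shows that two conventions on excursions, used in the proof in \cite{FKY} and stated explicitly here, cannot be omitted.

\section{The general result for Markov chains in $\Z^d_{\ge0}$}\label{sec:general}

Let $X$ be a right-continuous Markov jump process on $\Z^d_{\ge0}$, $d\ge2$, with law $\P_x$ when started at $x$. The \textbf{level} of a point $x\in\Z^d$ is
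\[
|x|:=\max_{1\le i\le d-1}|x_i|,
\]
which is written $\|x\|_{d-1,\infty}$ in \cite{FKY}. The boundary face and its points of level $n$ are
\[
F:=\{x\in\Z^d_{\ge0}:\ x_d=0\},\qquad \mathbb I_n:=\{x\in F:\ |x|=n\}.
\]
If $X$ explodes, it is sent to a cemetery state, which lies outside $F$ and has level $0$.

A finite sequence $\eta=(\eta_1,\dots,\eta_m)$ in $\Z^d$ determines the path of partial sums $\gamma_\eta=(\mathbf 0,\eta_1,\eta_1+\eta_2,\dots,\eta_1+\dots+\eta_m)$. We say that $X$ \textbf{follows} this path from time $s$ if its next $m$ jumps after $s$ are $\eta_1,\dots,\eta_m$. Let $E_\eta$ be the event that this happens from time $0$.

\begin{assumption}\label{A1}
There are constants $N_0\in\mathbb N$, $0<\theta_1\le\theta_2$ and $c_1,c_2>0$, and sets $\T^{(1)},\T^{(2)}$ of finite sequences, with the following properties for all $n\ge N_0$ and $x\in\mathbb I_n$.
\begin{enumerate}
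\item[(i)] (Dominating cycles) For $\eta\in\T^{(1)}$ the path $\gamma_\eta$ ends at $\mathbf 0$, and
\[
\P_x\Big(\bigcup_{\eta\in\T^{(1)}}E_\eta\Big)\ge1-c_1n^{-\theta_1}.
\]
\item[(ii)] (Dominating excursions) For $\eta\in\T^{(2)}$ the path $\gamma_\eta$ ends in $\{x_d=0\}\setminus\{\mathbf 0\}$, and
\[
\P_x\Big(\bigcup_{\eta\in\T^{(1)}\cup\T^{(2)}}E_\eta\Big)\ge1-c_2n^{-\theta_2}.
\]
\end{enumerate}
These paths are understood to be \textit{bounded excursions}: each of them leaves $\{x_d=0\}$, and all their points have level at most some fixed integer $R$.
\end{assumption}

We call the paths given by $\T^{(1)}$ \textbf{listed cycles}, and those given by $\T^{(1)}\cup\T^{(2)}$ \textbf{listed paths}. If only (i) is known, one can take $\T^{(2)}=\emptyset$, $c_2=c_1$ and $\theta_2=\theta_1$.

With $\inf\emptyset=\infty$, define the times of exit from and return to the face by $\nu_0=0$ and
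\[
\mu_i:=\inf\{s>\nu_{i-1}:X(s)\notin F\},\qquad \nu_i:=\inf\{s>\mu_i:X(s)\in F\}.
\]

\begin{assumption}[Return times]\label{A2}
There is $\kappa>0$ such that $\P_x(\nu_1\ge s)\ge e^{-\kappa s}$ for all $x\in F$ and $s\ge0$.
\end{assumption}

\begin{remark}[Comparison of hypotheses]\label{R:hyp}
These are Assumptions 2.1 and 2.2 of \cite{FKY}, except that we do not require $\T^{(2)}$ or the times $\nu_i$ to be finite, and that we spell out the last sentence of Assumption \ref{A1}. The proof in \cite[Section 4]{FKY} relies on both halves of that sentence. It begins by fixing a constant $c_*$ larger than all levels along the listed paths, and its Lemma 2 identifies the end of a listed path with the first return $\nu_1$. We ask for less, since our paths may return to the face several times. Without either half the theorem is false; see Appendix \ref{app}.
\end{remark}

Let $\tau_n:=\inf\{s\ge0:|X(s)|\le n/2\}$.

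\begin{thm}\label{thm}
Suppose Assumptions \ref{A1} and \ref{A2} hold. For all $n\ge\max\{2N_0,4R\}$, $x\in\mathbb I_n$ and $t>0$,
\begin{equation}\label{E:main}
\P_x(\tau_n\le t)\le e\,(1+\kappa t)\left(\frac{8R\,c_12^{\theta_1}}{n^{1+\theta_1}}+\frac{c_22^{\theta_2}}{n^{\theta_2}}\right).
\end{equation}
Consequently, with $\theta$ as in \eqref{E:theta}, each $\delta\in(0,1)$ admits $N_\delta\in\mathbb N$ and $C_\delta>0$ for which
\begin{equation}\label{E:path}
\P_x\Big(|X(t)|>\frac n2\ \text{ for all }t\in[0,C_\delta n^\theta]\Big)\ge\delta
\qquad(n>N_\delta,\ x\in\mathbb I_n),
\end{equation}
and in particular
\begin{equation}\label{E:FKY}
\inf_{t\in[0,\,C_\delta n^\theta]}\P_x\Big(|X(t)|>\frac n2\Big)\ge\delta
\qquad(n>N_\delta,\ x\in\mathbb I_n).
\end{equation}
\end{thm}

Inequality \eqref{E:FKY} is the conclusion of \cite[Theorem 1]{FKY}. As in that paper, it bounds the mixing time once the sets $\Lambda_n:=\{y\in\Z^d_{\ge0}:|y|>n/2\}$ have little stationary mass.

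\begin{assumption}\label{A3}
For all large $n$, the communication class of each $x\in\mathbb I_n$ carries a unique stationary distribution $\pi_x$, and $\sup_{x\in\mathbb I_n}\pi_x(\Lambda_n)\to0$ as $n\to\infty$.
\end{assumption}

This holds, for example, if $X$ is irreducible and positive recurrent. Below, $t^\delta_{\rm mix}(x)$ is given by \eqref{E:mixing} with $\pi=\pi_x$.

\begin{corollary}[{\cite[Corollaries 1 and 2]{FKY}}]\label{cor}
Suppose Assumptions \ref{A1}--\ref{A3} hold, and let $\delta\in(0,1)$. There is $C'_\delta>0$ such that, for all large $n$ and all $x\in\mathbb I_n$,
\[
\|P^t(x,\cdot)-\pi_x\|_{\rm TV}>\delta\qquad\text{whenever } t\le C'_\delta n^\theta .
\]
Hence $t^\delta_{\rm mix}(x)\ge C'_\delta n^\theta$.
\end{corollary}

\begin{proof}
Take $C'_\delta=C_{(1+\delta)/2}$. For large $n$ and $t\le C'_\delta n^\theta$, we have $P^t(x,\Lambda_n)\ge(1+\delta)/2$ by \eqref{E:FKY}, while $\pi_x(\Lambda_n)<(1-\delta)/2$.
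\end{proof}

\section{Application to stochastic reaction networks}\label{sec:crn}

The main examples in \cite{FKY} are cyclic networks with two species $A$ and $B$. Fix $L\ge2$ and integers
\[
0=\alpha_0<\alpha_1<\dots<\alpha_{L-1},\qquad 0=\beta_0<\beta_1<\dots<\beta_{L-1},
\]
and consider
\begin{equation}\label{E:network}
\emptyset\xrightarrow{\kappa_0}\alpha_1A+\beta_1B\xrightarrow{\kappa_1}\cdots\xrightarrow{\kappa_{L-2}}\alpha_{L-1}A+\beta_{L-1}B\xrightarrow{\kappa_{L-1}}\emptyset
\end{equation}
with positive rate constants. Put $z_i=(\alpha_i,\beta_i)$ and $z_L=z_0$. Under mass-action kinetics, reaction $i\in\{0,\dots,L-1\}$ adds $z_{i+1}-z_i$ to the state $(x_A,x_B)$ at rate
\[
\kappa_i\,\frac{x_A!}{(x_A-\alpha_i)!}\,\frac{x_B!}{(x_B-\beta_i)!}\,\mathbf 1_{\{x_A\ge\alpha_i,\ x_B\ge\beta_i\}}.
\]

\begin{thm}\label{thm2}
Let $a:=\min_{1\le i\le L-1}(\alpha_i-\alpha_{i-1})$. Theorem \ref{thm} applies to the network \eqref{E:network} with $\theta=a$. If $\beta_i=i$ for all $i$, it applies with $\theta=a+1$.
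\end{thm}

These are the exponents of \cite[Theorems 3 and 4]{FKY}. By Corollary \ref{cor}, the mixing time from $(n,0)$ is at least a constant times $n^\theta$ whenever Assumption \ref{A3} holds. That assumption is discussed in \cite[Appendix B]{FKY}.

\section{Proof of Theorem \ref{thm}}\label{sec:proof1}

Fix $n\ge\max\{2N_0,4R\}$, $x\in\mathbb I_n$ and $t>0$. Write $\tau=\tau_n$ and $\varepsilon_j=c_j(2/n)^{\theta_j}$ for $j=1,2$.

\subsection{First consequences of the assumptions}

From any point of $F$ of level above $n/2$, the probability of following no listed cycle is at most $\varepsilon_1$, and that of following no listed path is at most $\varepsilon_2$. Since listed paths are bounded excursions, we also have:
\begin{itemize}
\item[$(*)$] A listed path started in $F$ at or after time $\nu_i$ ends at or after time $\nu_{i+1}$, and along it the level stays within $R$ of its initial value.
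\end{itemize}
The next estimate is the standard exponential bound on a renewal function; compare \cite[Lemma 1]{FKY}.

\begin{lemma}[Expected number of returns]\label{L1}
$\sum_{i\ge0}\P_x(\nu_i\le t)\le e\,(1+\kappa t)$.
\end{lemma}

\begin{proof}
Assumption \ref{A2} gives $\E_y[e^{-\nu_1/t}]\le\rho:=\kappa t/(1+\kappa t)$ for all $y\in F$. By the strong Markov property, $\P_x(\nu_i\le t)\le e\,\E_x[e^{-\nu_i/t}]\le e\rho^i$. Now sum over $i$.
\end{proof}

\subsection{The last visit above a threshold}

\begin{lemma}[Last-exit bound]\label{L2}
For every integer $\ell\in(3n/4,\,n]$,
\[
\P_x(\tau\le t)\le\sum_{i\ge0}\Big[\varepsilon_1\,\P_x\big(\nu_i\le t,\ \ell-R\le|X(\nu_i)|<\ell+R\big)+\varepsilon_2\,\P_x(\nu_i\le t)\Big].
\]
\end{lemma}

\begin{proof}
Define the stopping times
\[
\sigma_i:=\inf\{s\ge\nu_i:\ X(s)\in F,\ |X(s)|\ge\ell\}.
\]
Suppose $\tau\le t$. We have $\sigma_0=0<\tau$, and by Lemma \ref{L1} almost surely only finitely many $\nu_i$ are at most $t$. So there is an index $i$ with
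\begin{equation}\label{E:last}
\sigma_i<\tau\le\sigma_{i+1}.
\end{equation}
Since $\nu_i<\tau$, we have $\nu_i\le t$ and $|X(\nu_i)|>n/2$. This index has two further properties.
\begin{enumerate}
\item[(a)] \textit{$X$ follows no listed cycle from $\sigma_i$.} By $(*)$, such a cycle would keep the level at least $\ell-R>n/2$, and would bring $X$ back to $X(\sigma_i)$ at or after $\nu_{i+1}$. Then $\sigma_{i+1}<\tau$, contradicting \eqref{E:last}.
\item[(b)] \textit{If $X$ follows a listed path from $\nu_i$, then $\ell-R\le|X(\nu_i)|<\ell+R$.} Otherwise, by $(*)$, the level is below $\ell$ throughout $[\nu_i,\nu_{i+1}]$, or at least $\ell$ throughout. In the first case $\sigma_{i+1}=\sigma_i$, and in the second $\sigma_{i+1}=\nu_{i+1}<\tau$. Both contradict \eqref{E:last}.
\end{enumerate}
Thus, up to a null set, $\{\tau\le t\}$ is covered by the following events, for $i\ge0$:
\begin{gather*}
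\{\nu_i\le t,\ \ \ell-R\le|X(\nu_i)|<\ell+R,\ \ \sigma_i<\infty,\ \ \text{no listed cycle from }\sigma_i\},\\
\{\nu_i\le t,\ \ |X(\nu_i)|>n/2,\ \ \text{no listed path from }\nu_i\}.
\end{gather*}
For each fixed $i$, apply the strong Markov property at $\sigma_i$ to the first event and at $\nu_i$ to the second. In both cases $X$ is then at a point of $F$ of level above $n/2$, which gives the factors $\varepsilon_1$ and $\varepsilon_2$.
\end{proof}

\subsection{Averaging over the threshold}

\begin{proof}[Proof of Theorem \ref{thm}]
There are at least $n/4$ integers $\ell\in(3n/4,n]$. For any value of $X(\nu_i)$, at most $2R$ of them satisfy $\ell-R\le|X(\nu_i)|<\ell+R$. Averaging Lemma \ref{L2} over $\ell$ therefore gives
\[
\P_x(\tau\le t)\le\Big(\frac{8R}{n}\,\varepsilon_1+\varepsilon_2\Big)\sum_{i\ge0}\P_x(\nu_i\le t),
\]
and \eqref{E:main} follows from Lemma \ref{L1}.

The right side of \eqref{E:main} is at most $K(1+\kappa t)n^{-\theta}$, where $K=e(8Rc_12^{\theta_1}+c_22^{\theta_2})$. Take $C_\delta=(1-\delta)/(2K\kappa)$, and choose $N_\delta\ge\max\{2N_0,4R\}$ with $KN_\delta^{-\theta}\le(1-\delta)/2$. Then $\P_x(\tau\le C_\delta n^\theta)\le1-\delta$ for $n>N_\delta$. This proves \eqref{E:path} and \eqref{E:FKY}.
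\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

As in \cite[Section 5]{FKY}, the relevant trajectories are those that deviate at most once from the most likely reaction.

\begin{proof}[Proof of Theorem \ref{thm2}]
On the axis $F$ only reaction $0$ can fire, so Assumption \ref{A2} holds with $\kappa=\kappa_0$.

Start at $(n,0)$ with $n$ large. During the first $2L$ jumps we have $x_A=n+O(1)$ and $x_B=O(1)$. So reaction $i$ has rate of exact order $n^{\alpha_i}$ if $\beta_i\le x_B$, and rate zero otherwise. Call the available reaction of largest index \textit{dominant}. Conditionally on the past, each of these jumps is due to a non-dominant reaction with probability at most $Cn^{-a}$, where $C$ depends only on the network. If the first $L$ reactions are dominant, then $X$ follows the cycle $(z_0,z_1,\dots,z_L)$. This gives Assumption \ref{A1} with $\T^{(2)}=\emptyset$ and $\theta_1=\theta_2=a$.

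Now let $\beta_i=i$. Reaction $L-1$ lowers $x_B$ by $L-1$ and needs $x_B\ge L-1$, while every other reaction raises $x_B$ by one. Hence $x_B=L-1$ after $L-1$ jumps. If the next reaction is dominant, $X$ is back on the axis. If not, then $x_B=L$, and $L$ further dominant reactions take $x_B$ through $1,2,\dots,L-1,0$. So $X$ returns to the axis within $2L$ jumps unless two of its first $2L$ reactions are non-dominant, which has probability at most $\binom{2L}{2}C^2n^{-2a}$.

List all sequences of at most $2L$ reaction vectors whose paths leave the axis and end on it, putting the cycles in $\T^{(1)}$ and the others in $\T^{(2)}$. Then Assumption \ref{A1} holds with $\theta_1=a$ and $\theta_2=2a$. Since $a\ge1$, we get $\theta=a+1$.
\end{proof}

\appendix

\section{Why the paths must be bounded excursions}\label{app}

The examples below justify the last sentence of Remark \ref{R:hyp}. In both, $d=2$, all rates not mentioned are zero, the return times are almost surely finite, and Assumption \ref{A2} holds with $\kappa=1$.

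\begin{example}[Unbounded cycles]
For each $m\ge0$, let $X$ jump between $(m,0)$ and $(0,m+1)$ at rate $1$ in each direction. Let $\T^{(1)}$ consist of the resulting two-step cycles, and let $\T^{(2)}=\emptyset$. Every listed path leaves the axis, and (i) and (ii) hold with any exponents. However,
\[
\P_{(n,0)}\big(|X(t)|>n/2\big)=\tfrac12(1+e^{-2t})\qquad(n\ge1),
\]
so \eqref{E:FKY} fails for $\delta>1/2$. \hfill$\triangle$
\end{example}

\begin{example}[Paths that stay in the face]
For each $m\ge0$, let $X$ jump between $(m,0)$ and $(m,1)$ at rate $1$ in each direction. For each $k\ge1$, let it swap between $(2k,0)$ and $(2k+1,0)$ at rate $k^2$ in each direction, and jump from either of these states to the origin at rate $1/k$.

Start at $(n,0)$ with $n\ge2$, and put $k=\lfloor n/2\rfloor$. A jump from $(2k,0)$ or $(2k+1,0)$ is a swap with probability at least $1-2/k^2$. Also, $X$ leaves the axis before jumping to the origin with probability at least $1-1/k$. So (i) and (ii) hold, with $R=1$ and $\theta=2$, for each of the following choices.
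\begin{enumerate}
\item $\T^{(1)}$ consists of the two back-and-forth swaps, $\T^{(2)}=\emptyset$, and $\theta_1=\theta_2=2$.
\item $\T^{(1)}$ consists of all cycles that leave the axis and have level at most $1$ throughout, $\T^{(2)}$ consists of the two single swaps, $\theta_1=1$ and $\theta_2=2$.
\end{enumerate}
The coordinate $X_2$ flips between $0$ and $1$ at rate $1$. Hence the time $S(t)$ spent on the axis during $[0,t]$ has a law independent of $n$, and $S(t)/t\to1/2$ almost surely. For every $C>0$,
\[
\P_{(n,0)}\big(|X(Cn^2)|>n/2\big)=\E\big[e^{-S(Cn^2)/k}\big]\longrightarrow0\qquad\text{as }n\to\infty,
\]
so \eqref{E:FKY} fails. The requirement that paths leave the face therefore cannot be dropped for $\T^{(1)}$ or for $\T^{(2)}$. \hfill$\triangle$
\end{example}

\end{document}
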